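\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\loc}{loc}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\numberwithin{equation}{section}

\begin{document}
\title{On corestriction maps for the plus and the minus Selmer groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $E$ an elliptic curve over a number field
which is supersingular at some of the primes above $p$.
Kitajima and Otsuki proved that the Pontryagin duals of the plus and the minus Selmer groups of $E$
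over the cyclotomic $\mathbb Z_p$-extension contain no nonzero finite $\Lambda$-submodule,
provided that they are torsion over the Iwasawa algebra $\Lambda$.
In this paper, we give a short proof of their theorem
which uses nothing about the local conditions beyond their definition.
Applying the Cassels--Poitou--Tate sequence to a trace-zero abelian variety,
we show that at every second layer the corestriction map between the Selmer groups
is surjective as soon as its kernel is finite.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, $E$ an elliptic curve over a number field $F_0$,
and $F_\infty=\bigcup_n F_n$ the cyclotomic $\mathbb Z_p$-extension of $F_0$.
Put $\Lambda=\mathbb Z_p[[\Gal(F_\infty/F_0)]]$,
and write $M^\vee$ for the Pontryagin dual of $M$.

In the ordinary case, R.~Greenberg \cite[Proposition 4.14]{Gre99} showed that
$\Sel(F_\infty,E[p^\infty])^\vee$ contains no nonzero finite $\Lambda$-submodule
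if it is $\Lambda$-torsion and $E(F_0)[p]=0$.
Y.~Hachimori and K.~Matsuno \cite{HM00} gave another proof by means of the Cassels--Tate pairing.

In the supersingular case, one asks the same question for the subgroups
$\Sel^\pm(F_\infty,E[p^\infty])$ introduced by S.~Kobayashi \cite{Kob03}.
B.D.~Kim \cite{Kim13} answered it for curves over $\mathbb Q$ with $a_p=0$
when $p$ is unramified in $F_0$, assuming for the plus sign that $p$ splits completely.
T.~Kitajima and R.~Otsuki then obtained the following theorem.

\begin{thm}[\cite{KO18} Main Theorem 1.3]\label{KO theorem}
Let $F'\subseteq F$ be number fields, $F_0=F(\mu_p)$, and $E$ an elliptic curve over $F'$.
Write $S_p^{\rm ss}$ for the set of primes $w\mid p$ of $F'$ of good supersingular reduction.
Suppose that
\begin{itemize}
\item[\rm (i)] the reduction of $E$ is good at every prime of $F'$ above $p$,
\item[\rm (ii)] $S_p^{\rm ss}\neq\emptyset$,
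\item[\rm (iii)] $F/F'$ is unramified at every $w\in S_p^{\rm ss}$,
\item[\rm (iv)] the completion of $F'$ at every $w\in S_p^{\rm ss}$ is $\mathbb Q_p$,
\item[\rm (v)] the trace of Frobenius $a_w$ vanishes for every $w\in S_p^{\rm ss}$, and
\item[\rm (vi)] $\Sel^+(F_\infty,E[p^\infty])^\vee$ and $\Sel^-(F_\infty,E[p^\infty])^\vee$
are $\Lambda$-torsion.
\end{itemize}
Then neither of these two modules contains a nonzero finite $\Lambda$-submodule.
\end{thm}

Most of their proof is local.
They construct a system of local points by Honda theory,
determine the Galois module structure of the plus and the minus subgroups,
and deduce that the quotient of the local $H^1$ by the local condition
is $\Lambda$-cofree \cite[Proposition 3.32]{KO18}.
The case where the local degree is divisible by $4$ needs special care.
They combine this with a theorem of Matsuno on the usual Selmer group
and a lower bound for its $\Lambda$-corank.

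\bigskip

In this paper, we give a proof which needs none of these steps.
We prove the following statement, which gives Theorem \ref{KO theorem}
when applied to each sign in turn.

\begin{mainthm}[Theorem \ref{main}]\label{main intro}
Keep the notation of Theorem \ref{KO theorem}, assume {\rm (ii)}, {\rm (iii)} and {\rm (iv)},
and fix a sign $\pm$.
If $\Sel^\pm(F_\infty,E[p^\infty])^\vee$ is $\Lambda$-torsion,
then it contains no nonzero finite $\Lambda$-submodule.
\end{mainthm}

\begin{rem}
(1) The conditions (i) and (v) play no role in the proof.
We do not claim that the torsion hypothesis is to be expected without them.

(2) As in \cite{KO18}, the same sign is taken at all supersingular primes.
Our argument uses this, and does not treat Selmer groups with mixed signs.
\end{rem}

We now explain some related results obtained since \cite{KO18}.
A.~Lei and R.~Sujatha \cite{LS} studied the question through the Galois cohomology of the Selmer groups,
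and S.~Ahmed and M.F.~Lim \cite[Proposition 4.8]{AL} gave a version for eigenspaces and mixed signs.
Both papers quote the local results of \cite{KO18}.
G.~Ponsinet \cite{Pon} adapted Greenberg's twisting argument to Selmer groups defined by Coleman maps.
B.~Forr\'as and K.~M\"uller \cite[Proposition 4.12]{FM} allowed some ramification
and dispensed with the system of local points.
They compute the coranks of the local conditions, study the local Iwasawa cohomology, and then twist.
In \cite{AL} and \cite{FM} only the Selmer group under consideration is assumed to be cotorsion,
so this feature of Main Theorem \ref{main intro} is not new.
There is also a general criterion of Greenberg \cite[Proposition 4.1.1]{Gre16},
whose hypotheses include an equality between global and local coranks.

Our proof computes no rank or corank,
and uses neither an Euler characteristic formula nor any local cohomology group at infinite level.
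Its crucial step concerns just two consecutive layers.

\begin{prop}[Proposition \ref{key}]\label{key intro}
Assume {\rm (ii)}, {\rm (iii)} and {\rm (iv)}.
Let $n\geq1$ be even for the plus sign and odd for the minus sign.
If the corestriction map
\[
\Sel^\pm(F_n,E[p^\infty])\longrightarrow\Sel^\pm(F_{n-1},E[p^\infty])
\]
has finite kernel, then it is surjective.
\end{prop}

For such $n$, a local point with trace zero to the layer below
satisfies Kobayashi's condition trivially.
Hence the kernel above contains the \emph{usual} Selmer group of the trace-zero abelian variety
of $E$ for $F_n/F_{n-1}$, and classical duality for this variety gives the surjectivity.
The main theorem follows because corestriction acts through an element of the maximal ideal of $\Lambda$.

The idea of applying Cassels' theorem to an auxiliary Galois module with finite Selmer group
is due to Greenberg \cite[Propositions 4.13 and 4.14]{Gre99},
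who twists $E[p^\infty]$ by a character of infinite order.
Our contribution is to use the trace-zero variety instead,
which makes the study of the local conditions unnecessary.
Corestriction between finite layers was used for this problem in \cite{HM00}.
That the plus and the minus conditions agree with the usual one on alternate cyclotomic components
underlies Kobayashi's control theorem \cite[Theorem 9.3]{Kob03}
and is used for counting ranks in \cite[\S3]{FM}.
The trace-zero variety is one of the twists studied by
B.~Mazur, K.~Rubin and A.~Silverberg \cite{MRS07}.

\bigskip

The paper is organized in three further sections.
In Section 2, we recall the definitions and check that $E(F_\infty)$ has no $p$-torsion.
In Section 3, we introduce the trace-zero varieties and recall the duality theorem.
In Section 4, we prove Proposition \ref{key intro} and the main theorem.

\section{The plus and the minus Selmer groups}

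From now on we use the notation of Theorem \ref{KO theorem},
assume (ii), (iii) and (iv), and fix a sign $\pm$.
We also use the following notation:
\begin{itemize}
\item $F_n=F(\mu_{p^{n+1}})$ for $n\geq-1$;
\item $S_{p,F}^{\rm ss}$ is the set of primes of $F$ dividing a prime in $S_p^{\rm ss}$;
\item $\Sigma$ is a finite set of places of $F$ containing the archimedean places,
the primes above $p$ and the primes of bad reduction of $E$;
\item $F_\Sigma$ is the maximal extension of $F$ unramified outside $\Sigma$;
\item $F_{n,v}=F_n\otimes_F F_v$ for a place $v$ of $F$.
\end{itemize}
Thus points and cohomology over $F_{n,v}$ are direct sums over the places of $F_n$ above $v$.
We write $\loc_v$ for localization at these places,
and $\Tr_{n/m}:E(F_{n,v})\to E(F_{m,v})$ for the trace.

If $v\in S_{p,F}^{\rm ss}$, then $F_v/\mathbb Q_p$ is unramified.
So for $n\geq0$ the algebra $F_{n,v}$ is a field, totally ramified of degree $p^n(p-1)$ over $F_v$.
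In particular $F_n$ is the $n$-th layer of $F_\infty/F_0$.

\begin{defn}[\cite{Kob03}, \cite{KO18} Definition 2.1]\label{definition}
Let $n\geq0$.

(1) For $v\in S_{p,F}^{\rm ss}$, let $E^\pm(F_{n,v})$ be the group of $P\in E(F_{n,v})$ such that
\[
\Tr_{n/m+1}P\in E(F_{m,v})\quad\text{whenever }-1\leq m\leq n-1\text{ and }(-1)^m=\pm1.
\]
For the other places $v$, put $E^\pm(F_{n,v})=E(F_{n,v})$.
In both cases let $L^\pm_{n,v}\subseteq H^1(F_{n,v},E[p^\infty])$
be the image of $E^\pm(F_{n,v})\otimes\QZ$ under the Kummer map.

(2) We put
\[
\Sel^\pm(F_n,E[p^\infty])
=\{x\in H^1(F_\Sigma/F_n,E[p^\infty])\mid \loc_v x\in L^\pm_{n,v}\text{ for all }v\in\Sigma\},
\]
and let $\Sel^\pm(F_\infty,E[p^\infty])$ be the direct limit of these groups under restriction.
\end{defn}

In \cite{KO18} the conditions are imposed on $H^1(F_n,E[p^\infty])$ at all places.
This gives the same group, by the standard fact that outside $\Sigma$
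the Kummer condition means that the class is unramified (cf.\ \cite[I, \S6]{Mil06}).

The next lemma is well known (cf.\ \cite[Proposition 8.7]{Kob03}). We include its proof.

\begin{lemma}\label{no torsion}
We have $E(F_\infty)[p]=0$.
\end{lemma}

\begin{proof}
Choose $v\in S_{p,F}^{\rm ss}$, and let $w$ be the prime of $F'$ below it.
Since $E$ is supersingular over $F'_w=\mathbb Q_p$,
all of $E[p]$ lies in its formal group, which is defined over $\mathbb Z_p$ and has height $2$.
The series $[p](T)/T$ has constant term $p$ and Weierstrass degree $p^2-1$,
so it is a unit times an Eisenstein polynomial of degree $p^2-1$.
Hence a point of order $p$ generates an extension of $\mathbb Q_p$ with ramification index $p^2-1$.
This does not divide the ramification index $p^n(p-1)$ of $F_{n,v}/\mathbb Q_p$.
\end{proof}

\section{The trace maps and the trace-zero varieties}

\subsection{The trace-zero varieties associated to $E$}

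In this subsection, $n\geq1$ is an integer with $(-1)^n=\pm1$.
We write $\Cor$ for corestriction from the $n$-th to the $(n-1)$-th layer, both globally and locally.
The following lemma is all that we need about the local conditions.

\begin{lemma}\label{local}
For every $v\in\Sigma$,

{\rm (1)} $E^\pm(F_{n,v})$ contains the kernel of $\Tr_{n/n-1}$, and

{\rm (2)} $\Cor(L^\pm_{n,v})=L^\pm_{n-1,v}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{preimage}
E^\pm(F_{n,v})=\{P\in E(F_{n,v})\mid \Tr_{n/n-1}P\in E^\pm(F_{n-1,v})\}.
\end{equation}
This is trivial for $v\notin S_{p,F}^{\rm ss}$.
For $v\in S_{p,F}^{\rm ss}$, the index $m=n-1$ is excluded from Definition \ref{definition} by its parity,
and for $m\leq n-2$ we have $\Tr_{n/m+1}=\Tr_{n-1/m+1}\circ\Tr_{n/n-1}$.
This proves (\ref{preimage}), and (1) follows.

The Kummer map carries $\Tr_{n/n-1}$ to $\Cor$,
so (\ref{preimage}) gives $\Cor(L^\pm_{n,v})\subseteq L^\pm_{n-1,v}$.
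Conversely, let $P\in E^\pm(F_{n-1,v})$.
Then $\Tr_{n/n-1}P=pP$, so $P\in E^\pm(F_{n,v})$,
and the class of $P\otimes p^{-r}$ in $L^\pm_{n-1,v}$
is the corestriction of the class of $P\otimes p^{-r-1}$ in $L^\pm_{n,v}$.
\end{proof}

Let $R_n$ be the Weil restriction of $E$ from $F_n$ to $F_{n-1}$,
and define the trace-zero variety over $F_{n-1}$ by
\[
A_n=\Ker(\Tr:R_n\longrightarrow E).
\]
Over $F_n$, the map $\Tr$ becomes the sum map $E^p\to E$.
Therefore $A_n$ is an abelian variety,
and both $A_n$ and its dual $A_n^t$ become isomorphic to $E^{p-1}$ over $F_n$.
Since $F_n/F_{n-1}$ is unramified outside $p$, the variety $A_n$ has good reduction outside $\Sigma$.
By Lemma \ref{no torsion},
\begin{equation}\label{dual torsion}
A_n^t(F_{n-1})[p]=0.
\end{equation}

The sequence $0\to A_n[p^\infty]\to R_n[p^\infty]\to E[p^\infty]\to0$ is exact,
as it splits over $F_n$.
Its middle term is the module induced from $E[p^\infty]$ over $F_n$,
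and under Shapiro's isomorphism $\Tr$ induces $\Cor$.
Since $E(F_{n-1})[p^\infty]=0$, we get an exact sequence
\begin{equation}\label{global sequence}
\begin{split}
0\longrightarrow{}&H^1(F_\Sigma/F_{n-1},A_n[p^\infty])
\overset{\iota}{\longrightarrow}H^1(F_\Sigma/F_n,E[p^\infty])\\
\overset{\Cor}{\longrightarrow}{}&H^1(F_\Sigma/F_{n-1},E[p^\infty])
\longrightarrow H^2(F_\Sigma/F_{n-1},A_n[p^\infty]).
\end{split}
\end{equation}
In the same way we get, for each $v\in\Sigma$, an exact sequence
\begin{equation}\label{local sequence}
H^1(F_{n-1,v},A_n[p^\infty])\overset{\iota}{\longrightarrow}H^1(F_{n,v},E[p^\infty])
\overset{\Cor}{\longrightarrow}H^1(F_{n-1,v},E[p^\infty]),
\end{equation}
and $\loc_v$ commutes with $\iota$ and $\Cor$.

Finally, $A_n(F_{n-1,v})$ is the kernel of $\Tr_{n/n-1}$ on $R_n(F_{n-1,v})=E(F_{n,v})$.
We regard $A_n(F_{n-1,v})\otimes\QZ$ as a subgroup of $H^1(F_{n-1,v},A_n[p^\infty])$.
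Kummer maps are connecting homomorphisms, so they commute with $A_n\to R_n$ and with Shapiro's isomorphism.
Hence Lemma \ref{local} (1) gives
\begin{equation}\label{Kummer inclusion}
\iota\bigl(A_n(F_{n-1,v})\otimes\QZ\bigr)\subseteq L^\pm_{n,v}.
\end{equation}

\subsection{The Cassels--Poitou--Tate sequence}

Let $A$ be any abelian variety over a number field $K$, with dual $A^t$.
Let $\Sigma_K$ be a finite set of places of $K$ containing the archimedean places,
the primes above $p$ and the primes of bad reduction,
and let $G$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma_K$.
We write $\Sel$ for the usual Selmer groups.
For each $r\geq1$ there is the Cassels--Poitou--Tate exact sequence
\begin{equation}\label{CPT}
\begin{split}
H^1(G,A[p^r])&\longrightarrow\bigoplus_{u}\frac{H^1(K_u,A[p^r])}{A(K_u)/p^rA(K_u)}
\longrightarrow\Sel(K,A^t[p^r])^\vee\\
&\longrightarrow H^2(G,A[p^r])\longrightarrow\bigoplus_{u}\bigl(A^t(K_u)[p^r]\bigr)^\vee .
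\end{split}
\end{equation}
Here $u$ runs over the finite places in $\Sigma_K$;
the archimedean places contribute nothing as $p$ is odd.
This is the Poitou--Tate sequence for $A[p^r]$ combined with Tate's local duality,
under which the Kummer images for $A$ and $A^t$ are exact annihilators of each other
(\cite[I, Theorem 4.10, Corollaries 2.3 and 3.4]{Mil06}; see also \cite[Chapter 1]{CS}).
We use it through the following classical consequence, which goes back to Cassels
(cf.\ \cite[Proposition 4.13]{Gre99}).

\begin{prop}\label{Cassels}
Suppose that $\Sel(K,A[p^\infty])$ is finite and $A^t(K)[p]=0$.
Then $H^2(G,A[p^\infty])=0$, and the map
\[
H^1(G,A[p^\infty])\longrightarrow
\bigoplus_{u\in\Sigma_K}\frac{H^1(K_u,A[p^\infty])}{A(K_u)\otimes\QZ}
\]
is surjective.
\end{prop}

\begin{proof}
Take the direct limit of (\ref{CPT}) over $r$.
It suffices to show that $\varprojlim_r\Sel(K,A^t[p^r])$ and $\varprojlim_rA^t(K_u)[p^r]$ vanish,
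the transition maps being induced by multiplication by $p$.
The second limit is the Tate module of the finite group $A^t(K_u)[p^\infty]$, so it is zero.
Since $A^t(K)[p]=0$, each $\Sel(K,A^t[p^r])$ injects into $\Sel(K,A^t[p^\infty])$,
so the first limit injects into the Tate module of $\Sel(K,A^t[p^\infty])$.
This Selmer group is finite, because $A^t$ is $K$-isogenous to $A$.
Hence the first limit is zero as well.
\end{proof}

\section{Finite $\Lambda$-submodules}

We abbreviate $\Sel^\pm(F_n,E[p^\infty])$ to $\Sel^\pm_n$ for $0\leq n\leq\infty$.

\subsection{Surjectivity of the corestriction maps}

\begin{prop}\label{key}
Let $n\geq1$ satisfy $(-1)^n=\pm1$.
Then $\Cor$ maps $\Sel^\pm_n$ into $\Sel^\pm_{n-1}$.
If the kernel of $\Cor:\Sel^\pm_n\to\Sel^\pm_{n-1}$ is finite, then this map is surjective.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{local} (2).
Suppose that the kernel is finite.
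By (\ref{global sequence}) and (\ref{Kummer inclusion}),
$\iota$ embeds $\Sel(F_{n-1},A_n[p^\infty])$ into this kernel,
so $\Sel(F_{n-1},A_n[p^\infty])$ is finite.
In view of (\ref{dual torsion}), Proposition \ref{Cassels} applies to $A_n$ over $F_{n-1}$
and the set of places above $\Sigma$.

Let $x\in\Sel^\pm_{n-1}$.
The last term of (\ref{global sequence}) vanishes by Proposition \ref{Cassels},
so $x=\Cor y$ for some $y\in H^1(F_\Sigma/F_n,E[p^\infty])$.
We correct $y$ so that it satisfies the local conditions.

For each $v\in\Sigma$, Lemma \ref{local} (2) gives $l_v\in L^\pm_{n,v}$ with $\Cor l_v=\loc_vx$.
Then $\Cor(\loc_vy-l_v)=0$, so by (\ref{local sequence})
\[
\loc_vy-l_v=\iota(c_v)\quad\text{for some }c_v\in H^1(F_{n-1,v},A_n[p^\infty]).
\]
By the surjectivity in Proposition \ref{Cassels},
there is $c\in H^1(F_\Sigma/F_{n-1},A_n[p^\infty])$ such that
$c_v-\loc_vc\in A_n(F_{n-1,v})\otimes\QZ$ for all $v\in\Sigma$.
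Put $z=y-\iota(c)$.
Then $\Cor z=x$, and by (\ref{Kummer inclusion})
\[
\loc_vz=l_v+\iota(c_v-\loc_vc)\in L^\pm_{n,v}\quad\text{for all }v\in\Sigma.
\]
Thus $z\in\Sel^\pm_n$.
\end{proof}

\subsection{Finite $\Lambda$-submodules of $\Sel^\pm(F_\infty,E[p^\infty])^\vee$}

Let $\gamma$ be a topological generator of $\Gal(F_\infty/F_0)$,
and $\mathfrak m=(p,\gamma-1)$ the maximal ideal of $\Lambda$.
For $n\geq1$ put
\[
\nu_n=\sum_{i=0}^{p-1}\gamma^{ip^{n-1}}\in\mathfrak m .
\]
This is an Eisenstein polynomial in $\gamma-1$ of degree $p^{n-1}(p-1)$.
Hence the $\nu_n$ are pairwise non-associate prime elements of $\Lambda$.

By Lemma \ref{no torsion} and the inflation-restriction sequence,
the restriction maps identify the groups $\Sel^\pm_n$ with an increasing sequence of subgroups
whose union is $\Sel^\pm_\infty$.
Under this identification, corestriction from $F_n$ to $F_{n-1}$ is multiplication by $\nu_n$.

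Put $\mathcal X=(\Sel^\pm_\infty)^\vee$, with $(\lambda\phi)(x)=\phi(\lambda x)$ for $\lambda\in\Lambda$.
(The other convention, with $\gamma$ replaced by $\gamma^{-1}$,
gives the same submodules and the same notion of torsion.)
The $\Lambda$-module $\mathcal X$ is finitely generated by Nakayama's lemma.
Indeed, again by Lemma \ref{no torsion}, the subgroup of $\Sel^\pm_\infty$ killed by $\mathfrak m$
embeds into the finite group $H^1(F_\Sigma/F_0,E[p])$.

\begin{thm}\label{main}
If $\mathcal X=\Sel^\pm(F_\infty,E[p^\infty])^\vee$ is $\Lambda$-torsion,
then it contains no nonzero finite $\Lambda$-submodule.
\end{thm}

\begin{proof}
Choose a nonzero $f\in\Lambda$ with $f\mathcal X=0$.
For all large $n$ the prime $\nu_n$ does not divide $f$, so the ring $\Lambda/(f,\nu_n)$ is finite.
Then $\mathcal X/\nu_n\mathcal X$ is finite,
and so is its dual, the kernel of $\nu_n$ on $\Sel^\pm_\infty$.
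Proposition \ref{key} therefore gives
\begin{equation}\label{norm}
\Sel^\pm_{n-1}=\nu_n\Sel^\pm_n\quad\text{for all large $n$ with $(-1)^n=\pm1$}.
\end{equation}

A nonzero finite submodule of $\mathcal X$ would contain an element $\phi\neq0$ killed by $\mathfrak m$,
and hence by every $\nu_n$.
By (\ref{norm}), $\phi$ vanishes on $\Sel^\pm_{n-1}$ for infinitely many $n$.
These subgroups exhaust $\Sel^\pm_\infty$, so $\phi=0$, a contradiction.
\end{proof}

\end{document}
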